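\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\und}{\underline{\mathrm{vol}}}
\newcommand{\ove}{\overline{\mathrm{vol}}}
\newcommand{\psh}{\mathrm{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\E}{\mathcal{E}(X,\theta,\phi)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Monge-Amp\`ere equations via finite obstacle problems]{Monge-Amp\`ere type equations on compact Hermitian manifolds via finite obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
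\subjclass[2020]{32U05, 32U15, 32W20}

\begin{abstract}
We give a short proof of X.~Li's theorem on complex Monge-Amp\`ere equations with prescribed singularities and non-pluripolar right-hand side, for big, possibly non-closed, $(1,1)$-forms on compact Hermitian manifolds with the bounded mass property. The solution is a limit of extremal functions of finitely many compact sets, whose heights are adjusted as in Alexandrov's treatment of the real equation. We use no a priori $L^\infty$ or energy estimate, and no previously solved case of the equation.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions of complex Monge-Amp\`ere equations on compact manifolds are most often obtained as limits of more regular ones. In the K\"ahler case this approach rests on Yau's theorem \cite{Yau78}, the theory of Bedford and Taylor \cite{BT82,BT87} and Ko{\l}odziej's estimate \cite{Kol98}. The variational method of \cite{BBGZ13} avoids Yau's theorem, but it needs a primitive of the Monge-Amp\`ere operator, which is not available for non-closed forms.

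Let $(X,\omega_X)$ be a connected compact Hermitian manifold of dimension $n$. Smooth solutions in this setting are due to Cherrier \cite{Che87} and Tosatti-Weinkove \cite{TW10}, and bounded ones were studied in \cite{KN15,GL23}, among other works. Alehyane-Lu-Salouf \cite{ALS24,ALS25} treated non-pluripolar measures and prescribed singularities when the reference form is semipositive and big. For forms that are only big, Boucksom-Guedj-Lu \cite{BGL25} found solutions with minimal singularities when the measure has an $L^p$ density, $p>1$.

Let $\theta$ be a smooth real $(1,1)$-form. For $\theta$-psh functions $u,v$ we write $u\preceq v$ if $u\le v+C$ for some constant $C$, and $u\simeq v$ if $u\preceq v\preceq u$. The total mass of the non-pluripolar measure $\theta_u^n=(\theta+dd^cu)^n$ is not determined by the singularity type of $u$, so one sets, as in \cite{GL22,BGL25},
\[
\ove(\theta,u):=\sup_{v\simeq u}\int_X\theta_v^n,\qquad \und(\theta,u):=\inf_{v\simeq u}\int_X\theta_v^n .
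\]
The conditions $\ove(\omega_X):=\ove(\omega_X,0)<+\infty$ and $\und(\omega_X):=\und(\omega_X,0)>0$ are called the bounded mass property and the positive volume property. The first holds on surfaces and on Fujiki manifolds, and Xia-Zhang \cite{XZ26} showed that it fails on a Hopf threefold.

The form $\theta$ is \emph{big} if $\theta+dd^c\rho$ dominates a Hermitian form for some quasi-psh $\rho$ with analytic singularities. A $\theta$-psh function $\phi$ is a \emph{model potential} if $\und(\theta,\phi)>0$ and
\[
\phi=P_\theta[\phi]:=\bigl(\sup\{h\in\psh(X,\theta): h\preceq\phi,\ h\le0\}\bigr)^*,
\]
where $*$ denotes upper semicontinuous regularization. Its relative full mass class \cite[Definition 3.2]{Li26} is
\[
\E:=\{u\in\psh(X,\theta): u\preceq\phi,\ \ove(\theta,u)=\ove(\theta,\phi)\}.
\]
Our purpose is to give a simpler proof of the following theorem of Li \cite[Theorem 1.1]{Li26}.

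\begin{theorem}[Theorem \ref{thm:exist} and Corollary \ref{cor:unique}]\label{thm:main}
Suppose that $\ove(\omega_X)<+\infty$ and $\und(\omega_X)>0$, that $\theta$ is big, and that $\phi\in\psh(X,\theta)$ is a model potential. Let $\mu$ be a nonzero positive Radon measure vanishing on pluripolar sets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is exactly one constant $c>0$ for which $\theta_\varphi^n=c\mu$ has a solution $\varphi\in\E$.
\item For each $\lambda>0$, the equation $\theta_\varphi^n=e^{\lambda\varphi}\mu$ has exactly one solution $\varphi\in\E$.
\end{enumerate}
\end{theorem}

For closed forms on K\"ahler manifolds this goes back to \cite{GZ07,BEGZ10,DDNL18,DDNL21a}, and for semipositive big forms to \cite[Theorem C]{ALS25}. Li starts from the solutions of \cite{BGL25}. He reaches general measures by Cegrell's decomposition, local convolution, an energy estimate and stability theorems for rooftop envelopes. He then reaches general $\phi$ by a subsolution theorem and a maximization over supersolutions.

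We use none of these steps. The given $\mu$ and $\phi$ are treated directly, and both equations are solved at once. We first prescribe only finitely many masses.

\begin{theorem}[Theorem \ref{thm:finite}]\label{thm:introfinite}
In the setting of Theorem \ref{thm:main}, let $K_1,\dots,K_N$ be disjoint non-pluripolar compact sets and let $a_1,\dots,a_N,\lambda>0$. There are $u\simeq\phi$ and $t\in\R^N$ such that $u\le t_i$ quasi-everywhere on $K_i$, the measure $\theta_u^n$ is carried by $\bigcup_i\bigl(K_i\cap\{u=t_i\}\bigr)$, and $\theta_u^n(K_i)=a_ie^{\lambda t_i}$ for all $i$.
\end{theorem}

Here $u$ is the envelope of the obstacle equal to $t_i$ on $K_i$. Lowering one height $t_i$ cannot increase the mass on the other sets, so a lowest supersolution $t\in\R^N$ is a solution. The total mass need not be known in advance, which is why the argument suits non-closed forms. This is the method of Alexandrov \cite{Ale58} and Oliker-Prussner \cite{OP88} for the real equation with an atomic measure. Since points are pluripolar, we replace them by compact sets, and the envelopes become weighted extremal functions as in \cite{BB10}. In the complex setting, lower envelopes of supersolutions were used by Guedj-Lu-Zeriahi \cite{GLZ19}.

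We then let the sets $K_i$ shrink and exhaust $\mu$, with $a_i=\mu(K_i)$. Weak convergence of Monge-Amp\`ere measures does not in general identify the measure of the limit potential. Here, however, we also know the value of each potential on a set that carries its measure. This gives convergence of the measures lifted to the graphs in $X\times\R$, and Theorem \ref{thm:conv} shows that this is enough. That theorem is close to the criteria for convergence in capacity in \cite{Xin09,DH12,KN22}, \cite[Theorem D]{ALS25} and \cite[Theorem 4.1]{Li26}. Its proof needs only the envelope of $bu-(b-1)v$, a device taken from \cite{DDNL21b,GL22,ALS25}.

The results we quote are the foundational facts (P1)--(P5) of Section \ref{sec:prelim}. Everything else is proved here, including the domination principle that gives uniqueness, for which we follow the known argument.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} collects the background and introduces envelopes relative to $\phi$. Section \ref{sec:full} characterizes $\E$ and proves uniqueness. Section \ref{sec:conv} contains the convergence criterion. Theorem \ref{thm:introfinite} is proved in Section \ref{sec:finite}, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:exist}.

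\section{Preliminaries}\label{sec:prelim}

From now on $X$, $\theta$ and $\phi$ are as in Theorem \ref{thm:main}. Distances and $L^1(X)$ refer to $\omega_X$. We write q.e.\ for ``outside a pluripolar set''; local and global pluripolarity agree by \cite{Vu19}. A measure is non-pluripolar if it vanishes on pluripolar sets.

\subsection{Non-pluripolar products and quasi-psh envelopes}
The first two facts are classical, and hold for any smooth real form in place of $\theta$; see \cite{BT82,GZ17,Din19}.

\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*,itemsep=4pt]
\item The set $\{u\in\psh(X,\theta):\sup_Xu=0\}$ is compact in $L^1(X)$. For each non-pluripolar Borel set $E$, the $\theta$-psh functions that are $\le0$ q.e.\ on $E$ are uniformly bounded above on $X$. An inequality between quasi-psh functions that holds almost everywhere holds everywhere. The regularized supremum of a family of $\theta$-psh functions bounded above is $\theta$-psh, and equals q.e.\ the supremum of a countable subfamily. If $u_k\to u$ in $L^1(X)$ within $\psh(X,\theta)$, then $(\sup_{l\ge k}u_l)^*$ decreases to $u$. In particular $\limsup_ku_k=u$ q.e., and
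\begin{equation}\label{eq:hartogs}
\limsup_{k}u_k(x_k)\le u(x)\qquad\text{whenever }x_k\to x .
\end{equation}

\item Let $\Capa$ be the Monge-Amp\`ere capacity of $\omega_X$. Quasi-psh functions are quasi-continuous, and a sequence of $\theta$-psh functions decreasing to a $\theta$-psh function converges in capacity. There is a constant $A$ such that $\Capa(\{u<\sup_Xu-s\})\le A/s$ for all $u\in\psh(X,\theta)$ and $s>0$.

\item (\cite[Theorem A and Proposition 2.11]{BGL25}.) For $u\in\psh(X,\theta)$, the increasing limit
$\theta_u^n:=\lim_{s\to+\infty}\one_{\{u>-s\}}(\theta+dd^c\max(u,-s))^n$
is a positive non-pluripolar measure. By the bounded mass property, its mass is at most a constant $M$ independent of $u$. The non-pluripolar product is multilinear, positive and local in the plurifine topology, and it satisfies the maximum principle. Thus, for $u,v\in\psh(X,\theta)$ and $a\ge0$,
\begin{gather}
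(\theta_u+a\theta_v)^n\ge\theta_u^n+a^n\theta_v^n,\label{eq:super}\\
\one_{\{u>v\}}\theta_{\max(u,v)}^n=\one_{\{u>v\}}\theta_u^n,\label{eq:local}\\
\one_{\{u=v\}}\theta_u^n\le\one_{\{u=v\}}\theta_v^n\qquad\text{if }u\le v.\label{eq:contact}
\end{gather}

\item (\cite[Theorem 2.9]{BGL25}.) If $g$ is quasi-continuous and $w$ is the largest $\theta$-psh function with $w\le g$ on $X$, then $\theta_w^n$ vanishes on $\{w<g\}$.

\item (\cite{Xin96}, \cite[Theorem 4.26]{GZ17}.) If $\theta$-psh functions $u_k$ are uniformly bounded above and converge in capacity to $u\in\psh(X,\theta)$, then
\[
\int_XF(x,u_k)\,\theta_{u_k}^n\longrightarrow\int_XF(x,u)\,\theta_u^n\qquad\text{for all }F\in C_c(X\times\R).
\]
\end{enumerate}

The theorem cited in (P5) says that $f_k(dd^cv_k)^p\to f(dd^cv)^p$ weakly whenever uniformly bounded psh functions $v_k$ and uniformly bounded quasi-continuous functions $f_k$ converge in capacity to $v$ psh and $f$ quasi-continuous. To deduce (P5), take $s$ such that $F$ is supported in $X\times(-s,s)$ and replace $u_k,u$ by $\max(u_k,-s),\max(u,-s)$. This does not change the integrals. Then add a smooth local potential to make these functions psh, and expand the $n$-th power.

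We also need a lemma of Cegrell (see \cite[Lemma 11.5]{GZ17}), whose proof we recall.

\begin{lemma}\label{lem:cegrell}
Let $\mu$ be a finite non-pluripolar measure. If $u_k\to u$ in $L^1(X)$ within $\psh(X,\theta)$, then a subsequence of $(u_k)$ converges to $u$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Fix $s$ and put $u_k'=\max(u_k,-s)$, $u'=\max(u,-s)$. These functions are uniformly bounded and $C\omega_X$-psh for some $C$. Let $g$ be the weak limit in $L^2(\mu)$ of a subsequence of $(u'_k)$. By Mazur's lemma, there are convex combinations $v_j$ of the $u_k'$, $k\ge j$, that converge to $g$ $\mu$-a.e. They also converge to $u'$ in $L^1(X)$, so $\limsup v_j=u'$ q.e., and $g=u'$ $\mu$-a.e. Hence $\int u_k'\,d\mu\to\int u'\,d\mu$. Since $\limsup u_k'\le u'$, it follows that $u_k'\to u'$ in $L^1(\mu)$. As $s$ is arbitrary and $\mu(\{u=-\infty\})=0$, we get $u_k\to u$ in $\mu$-measure.
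\end{proof}

\subsection{Envelopes relative to a model potential}
Put $\kappa:=\und(\theta,\phi)>0$. We use the hypothesis on $\phi$ through $\phi\le0$ and the following two properties of $u\in\psh(X,\theta)$:
\begin{equation}\label{eq:model}
u\preceq\phi\ \Longrightarrow\ u\le\phi+\sup_Xu,\qquad\qquad u\simeq\phi\ \Longrightarrow\ \int_X\theta_u^n\ge\kappa .
\end{equation}
A \emph{competitor} for a function $f$ is a $\theta$-psh function $h\preceq\phi$ with $h\le f$ q.e.

\begin{lemma}\label{lem:env}
Let $f=\psi+\ell$, where $\psi$ is quasi-psh and $\ell:X\to(-\infty,+\infty]$ is lower semicontinuous and finite on a non-pluripolar set. If $f$ has a competitor, then it has a largest one, denoted by $P(f)$, and $\theta_{P(f)}^n$ is carried by $\{P(f)=f\}$.
\end{lemma}

\begin{proof}
The function $f$, which is defined q.e., is bounded above on some non-pluripolar set. By (P1) and \eqref{eq:model}, all competitors lie below $\phi+C$ for a single constant $C$. Their regularized supremum $w$ is therefore a competitor, by (P1).

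Take continuous functions $\ell_j\nearrow\ell$ and put $g_j=\min\bigl(w+1,\max(w,\psi+\ell_j)\bigr)$. Then $g_j$ is quasi-continuous, $w\le g_j$, and every $\theta$-psh function below $g_j$ is a competitor for $f$. So $w$ is the largest $\theta$-psh function below $g_j$. By (P4), $\theta_w^n$ vanishes on $\{-\infty<w<\psi+\ell_j\}$. Let $j\to\infty$.
\end{proof}

The inequality \eqref{eq:key} below is the relative form of \cite[Proposition 2.4]{ALS25}.

\begin{lemma}\label{lem:key}
Let $u,v\in\psh(X,\theta)$ and $b>1$, and suppose that $bu-(b-1)v$ has a competitor. Put $w=P(bu-(b-1)v)$ and $D=\{w+(b-1)v=bu\}$. Then $w+(b-1)v\le bu$ on $X$ and
\begin{equation}\label{eq:key}
\theta_w^n+(b-1)^n\one_D\theta_v^n\le b^n\one_D\theta_u^n .
\end{equation}
If moreover $u\le v$, then
\begin{equation}\label{eq:split}
\int_X\theta_w^n\le\int_{\{u\le\sup_Xw\}}\theta_u^n+\int_{\{u<v\}}\theta_w^n .
\end{equation}
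When $u\simeq\phi$ and $v\preceq\phi$, a competitor exists and $w\simeq\phi$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:env}, with $\psi=bu$ and $\ell=-(b-1)v$, shows that $w$ exists and that $\theta_w^n$ is carried by $D$. The $\theta$-psh function $u'=(w+(b-1)v)/b$ is at most $u$ q.e., hence everywhere, and $D=\{u'=u\}$. So \eqref{eq:key} follows from \eqref{eq:super} and \eqref{eq:contact}.

If $u\le v$, then $w\le u$, with equality on $D\cap\{u=v\}$. By \eqref{eq:contact}, the $\theta_w^n$-mass of $\{u=v\}$ is at most the $\theta_u^n$-mass of $\{w=u\}\subset\{u\le\sup_Xw\}$. This gives \eqref{eq:split}. For the last assertion, $\phi-C$ is a competitor when $C$ is large.
\end{proof}

\section{The Relative Full Mass Class}\label{sec:full}

The next lemma adapts the argument of \cite[Lemma 4.3]{DDNL21b} and \cite[Lemma 3.1]{Li26} to a general sequence.

\begin{lemma}\label{lem:tight}
Let $u_k\simeq\phi$ converge in $L^1(X)$ to $u\in\psh(X,\theta)$, and let $b>1$. Suppose that for some $s>0$ and all large $k$,
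\[
b^n\int_{\{u_k\le-s\}}\theta_{u_k}^n<\kappa .
\]
Then there is $h\in\psh(X,\theta)$ with $h+(b-1)\phi\le bu$.
\end{lemma}

\begin{proof}
Put $h_k=P(bu_k-(b-1)\phi)\simeq\phi$. If $\sup_Xh_k\le-bs$, then $u_k\le-s$ on the contact set $D$, because $\phi\le0$. In that case \eqref{eq:key} gives $\kappa\le\int_X\theta_{h_k}^n\le b^n\int_{\{u_k\le-s\}}\theta_{u_k}^n$. Hence $\sup_Xh_k>-bs$ for large $k$. Any $L^1$ limit point $h$ of $h_k-\sup_Xh_k-bs$ has the required property.
\end{proof}

The condition in the following proposition is the definition of the full mass class in \cite{ALS25}.

\begin{proposition}\label{prop:char}
A $\theta$-psh function $u\preceq\phi$ belongs to $\E$ if and only if, for every $b>1$, there is $h\in\psh(X,\theta)$ with $h+(b-1)\phi\le bu$.
\end{proposition}

\begin{proof}
Let $u\in\E$ and $b>1$. Choose $u'\simeq u$ and then $s>0$ such that
\[
\int_{\{u'>-s\}}\theta_{u'}^n>\ove(\theta,\phi)-b^{-n}\kappa .
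\]
The functions $u_k=\max(u',\phi-k)\simeq\phi$ decrease to $u'$. For $k\ge s$ we have $\{u_k>-s\}=\{u'>-s\}$, and $\theta_{u_k}^n=\theta_{u'}^n$ on this set by \eqref{eq:local}. Since $\int_X\theta_{u_k}^n\le\ove(\theta,\phi)$, Lemma \ref{lem:tight} applies. It gives $h$ for $u'$, and hence for $u$ after subtracting a constant.

For the converse, note that for any $\theta$-psh functions $v\preceq w$, \eqref{eq:local} gives
\[
\int_X\theta_v^n=\lim_{k\to\infty}\int_{\{v>w-k\}}\theta_{\max(v,w-k)}^n\le\ove(\theta,w).
\]
In particular $\ove(\theta,u)\le\ove(\theta,\phi)$. Given $\psi\simeq\phi$, apply the same inequality to $v=(h+(b-1)\psi)/b\preceq u$. With \eqref{eq:super} we get $(1-1/b)^n\int_X\theta_\psi^n\le\ove(\theta,u)$. Let $b\to+\infty$ and take the supremum over $\psi$.
\end{proof}

We next prove the domination principle \cite[Proposition 3.2]{Li26}, by the method of \cite{GL22,GL23,ALS25}.

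\begin{proposition}\label{prop:dom}
Let $u\in\E$, let $v\preceq\phi$ be $\theta$-psh, and let $0\le\gamma<1$. If $\theta_u^n\le\gamma\,\theta_v^n$ on $\{u<v\}$, then $u\ge v$.
\end{proposition}

\begin{proof}
By \eqref{eq:local} we may replace $v$ by $\max(u,v)$. Subtracting a constant from both functions, we may assume $u\le v\le\phi$. Let $b>1$ be so large that $(b-1)^n\ge\gamma b^n$.

Proposition \ref{prop:char} gives $h\in\psh(X,\theta)$ with $h+(2b-1)\phi\le2bu$. Then $h\le\phi$, and $(h+\phi)/2$ is a competitor for $bu-(b-1)v$. So $w_b=P(bu-(b-1)v)$ exists and $2w_b\ge h+\phi$. It follows that $g=P(2w_b-h)$ exists and $g\ge\phi$, so that $g\simeq\phi$. Applying \eqref{eq:key} to $g$, we get $\kappa\le\int_X\theta_g^n\le2^n\int_X\theta_{w_b}^n$.

By \eqref{eq:key} and the choice of $b$, the measure $\theta_{w_b}^n$ vanishes on $\{u<v\}$. Hence \eqref{eq:split} yields
\begin{equation}\label{eq:dom}
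2^{-n}\kappa\le\int_{\{u\le\sup_Xw_b\}}\theta_u^n .
\end{equation}
If $u\ne v$, then $\int_Xw_b\,\omega_X^n\le\int_Xu\,\omega_X^n-(b-1)\int_X(v-u)\,\omega_X^n\to-\infty$ as $b\to+\infty$. By (P1), $\sup_Xw_b\to-\infty$. This contradicts \eqref{eq:dom}, since $\theta_u^n$ is finite and non-pluripolar.
\end{proof}

\begin{corollary}\label{cor:unique}
The constant $c$ in Theorem \ref{thm:main}\textup{(i)} and the solution in Theorem \ref{thm:main}\textup{(ii)} are unique.
\end{corollary}

\begin{proof}
Let $u,v\in\E$. If $\theta_u^n=c\mu$ and $\theta_v^n=c'\mu$ with $c<c'$, then Proposition \ref{prop:dom} gives $u\ge v+C$ for every constant $C$, which is impossible. If $u$ and $v$ both solve (ii) and $\varepsilon>0$, then $\theta_u^n\le e^{-\lambda\varepsilon}\theta_v^n$ on $\{u<v-\varepsilon\}$, so $u\ge v-\varepsilon$. Thus $u\ge v$, and $u=v$ by symmetry.
\end{proof}

\section{A Criterion for Convergence in Capacity}\label{sec:conv}

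\begin{theorem}\label{thm:conv}
Let $u_k\simeq\phi$, with $u_k\le0$, converge in $L^1(X)$ to $u\in\psh(X,\theta)$. Let $\nu$ be a finite non-pluripolar measure, and suppose that
\begin{equation}\label{eq:graph}
\int_XF(x,u_k)\,\theta_{u_k}^n\longrightarrow\int_XF(x,u)\,d\nu
\end{equation}
for every bounded Lipschitz function $F$ on $X\times\R$. Then $u\in\E$, $u_k\to u$ in capacity, and $\theta_u^n=\nu$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} The indicator function of a closed set $Z\subset X\times\R$ is a decreasing limit of bounded Lipschitz functions. So \eqref{eq:graph} implies
\[
\limsup_k\theta_{u_k}^n\bigl(\{x:(x,u_k(x))\in Z\}\bigr)\le\nu\bigl(\{x:(x,u(x))\in Z\}\bigr).
\]
We apply this to $X\times(-\infty,-s]$ and to $\{(x,r):r\le u(x)-\varepsilon\}$, which is closed because $u$ is upper semicontinuous. For all $s,\varepsilon>0$ we obtain
\begin{equation}\label{eq:two}
\limsup_k\int_{\{u_k\le-s\}}\theta_{u_k}^n\le\nu(\{u\le-s\}),\qquad\quad\lim_k\int_{\{u_k\le u-\varepsilon\}}\theta_{u_k}^n=0 .
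\end{equation}
Since $\nu(\{u\le-s\})\to0$ as $s\to+\infty$, Lemma \ref{lem:tight} applies for every $b>1$. Also $u\le\phi$, because $u_k\le\phi$ by \eqref{eq:model}. Hence $u\in\E$ by Proposition \ref{prop:char}.

\smallskip
\textbf{Step 2.} Fix $s>0$ with $\nu(\{u\le-s\})<\kappa/2$. Given $\varepsilon>0$ and $b>1+s/\varepsilon$, put
\[
v_k=\max(u_k,u-\varepsilon),\qquad w_k=P(bu_k-(b-1)v_k)\simeq\phi .
\]
By \eqref{eq:split} and \eqref{eq:key},
\[
\kappa\le\int_X\theta_{w_k}^n\le\int_{\{u_k\le\sup_Xw_k\}}\theta_{u_k}^n+b^n\int_{\{u_k<u-\varepsilon\}}\theta_{u_k}^n .
\]
In view of \eqref{eq:two}, this forces $\sup_Xw_k>-s$ for large $k$. On the set $\{u_k<u-2\varepsilon\}$ we have $w_k\le u_k-(b-1)(v_k-u_k)\le-(b-1)\varepsilon$. So (P2) gives
\[
\limsup_k\Capa(\{u_k<u-2\varepsilon\})\le\frac{A}{(b-1)\varepsilon-s}.
\]
As $s$ does not depend on $b$, letting $b\to+\infty$ shows that the left-hand side is zero. On the other hand, $u_k\le(\sup_{l\ge k}u_l)^*$, and these functions converge to $u$ in capacity by (P1) and (P2). Hence $u_k\to u$ in capacity.

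\smallskip
\textbf{Step 3.} By (P5) and \eqref{eq:graph}, $\int_XF(x,u)\,\theta_u^n=\int_XF(x,u)\,d\nu$ for every compactly supported Lipschitz $F$. Take $F(x,r)=\chi(x)\beta_j(r)$, with $\chi$ smooth and cut-off functions $\beta_j\nearrow1$. Neither measure charges $\{u=-\infty\}$, so $\theta_u^n=\nu$.
\end{proof}

\section{Monge-Amp\`ere Equations on Finitely Many Compact Sets}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $K_1,\dots,K_N$ be disjoint non-pluripolar compact sets and let $a_1,\dots,a_N,\lambda>0$. There are a $\theta$-psh function $u\simeq\phi$ and $t\in\R^N$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u\le t_i$ q.e.\ on $K_i$, and $\theta_u^n$ is carried by $\bigcup_i\bigl(K_i\cap\{u=t_i\}\bigr)$;
\item $\theta_u^n(K_i)=a_ie^{\lambda t_i}$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $t\in\R^N$, let $f_t$ equal $t_i$ on $K_i$ and $+\infty$ outside $\bigcup_iK_i$. This function is lower semicontinuous, and $\phi+\min_it_i$ is a competitor for it. By Lemma \ref{lem:env}, $u_t:=P(f_t)$ satisfies $u_t\simeq\phi$ and (a). Put $m_i(t)=\theta_{u_t}^n(K_i)$, so that $\kappa\le\sum_im_i(t)\le M$.

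\smallskip
\textbf{Step 1.} \emph{Each $m_i$ is continuous.} The map $t\mapsto u_t$ is nondecreasing and commutes with adding constants. So $|u_{t'}-u_t|\le\|t'-t\|_\infty$ q.e., and $u_{t'}\to u_t$ in capacity as $t'\to t$. Choose $F\in C_c(X\times\R)$ equal to $1$ on $K_i\times[t_i-1,t_i+1]$ and to $0$ on $K_j\times\R$ for $j\ne i$. By (a), $m_i(t')=\int_XF(x,u_{t'})\,\theta_{u_{t'}}^n$ whenever $\|t'-t\|_\infty\le1$. Now apply (P5).

\smallskip
\textbf{Step 2.} \emph{If $t'\le t$ coordinatewise and $t_j'=t_j$, then $m_j(t')\le m_j(t)$.} We have $u_{t'}\le u_t$ on $X$, and $u_t\le t_j$ q.e.\ on $K_j$. By (a), the restriction of $\theta_{u_{t'}}^n$ to $K_j$ is carried by $\{u_{t'}=t_j\}$, and hence by $\{u_{t'}=u_t\}$. The claim follows from \eqref{eq:contact}.

\smallskip
\textbf{Step 3.} Consider the set of supersolutions
\[
S=\{t\in\R^N: m_i(t)\le a_ie^{\lambda t_i}\text{ for all }i\}.
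\]
It is closed by Step 1, and nonempty because $m_i\le M$. Let $t\in S$. If $m_i(t)>0$, then $u_t$ takes the value $t_i$, so $t_i\le\sup_Xu_t$. Therefore
\[
\kappa\le\sum_im_i(t)\le e^{\lambda\sup_Xu_t}\sum_ia_i .
\]
By (a) and (P1), $\sup_Xu_t\le t_j+C$ for every $j$, with $C$ independent of $t$. So all coordinates are bounded below on $S$, and $\sum_it_i$ attains its minimum over $S$ at some point $t$.

Suppose that $m_i(t)<a_ie^{\lambda t_i}$ for some $i$, and decrease $t_i$ slightly. The $i$-th inequality persists by Step 1, and the others persist by Step 2. This contradicts minimality. Hence $u=u_t$ satisfies (b).
\end{proof}

\section{Monge-Amp\`ere Equations with Prescribed Singularities}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Let $\mu$ be a nonzero finite non-pluripolar measure and let $\lambda\ge0$. There are $u\in\E$ and $c>0$ such that $\theta_u^n=c\,e^{\lambda u}\mu$.
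\end{theorem}

\begin{proof}
We may assume $\mu(X)=1$. For $k\ge1$, partition $X$ into finitely many Borel sets of diameter at most $1/k$. By inner regularity, there are finitely many disjoint compact sets $K_{k,i}$ of diameter at most $1/k$ and positive $\mu$-measure, whose union $L_k$ satisfies $\mu(X\setminus L_k)\le2^{-k}$. None of them is pluripolar.

Apply Theorem \ref{thm:finite} to these sets, with $a_i=\mu(K_{k,i})$ and exponent $\lambda_k=\lambda+1/k$, and subtract from the solution its supremum. We obtain $u_k\simeq\phi$ with $\sup_Xu_k=0$, heights $t_{k,i}$ for which (a) holds, and $c_k>0$ such that
\begin{equation}\label{eq:masses}
\theta_{u_k}^n(K_{k,i})=c_k\,e^{\lambda_kt_{k,i}}\mu(K_{k,i}).
\end{equation}
These masses are positive, so $u_k$ takes the value $t_{k,i}$ somewhere on $K_{k,i}$. In particular $t_{k,i}\le0$. By (P1) and Lemma \ref{lem:cegrell}, after passing to a subsequence, $u_k$ converges to some $u\in\psh(X,\theta)$ in $L^1(X)$ and $\mu$-a.e.

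Let $\tau_k:L_k\to(-\infty,0]$ be the step function equal to $t_{k,i}$ on $K_{k,i}$. By the Borel-Cantelli lemma, $\mu$-almost every $x$ lies in $L_k$ for all large $k$. By (a), for $\mu$-almost every such $x$,
\[
u_k(x)\le\tau_k(x)=u_k(x_k)\qquad\text{for some }x_k\text{ with }\operatorname{dist}(x_k,x)\le1/k .
\]
Together with \eqref{eq:hartogs}, this shows that $\tau_k\to u$ $\mu$-a.e. Note also that $u$ is finite $\mu$-a.e.

Let $F$ be a bounded Lipschitz function on $X\times\R$. The measures $c_k^{-1}\theta_{u_k}^n$ and $\one_{L_k}e^{\lambda_k\tau_k}\mu$ are carried by $L_k$. By \eqref{eq:masses}, they give the same mass, at most $\mu(K_{k,i})$, to each $K_{k,i}$. Moreover $u_k=\tau_k$ almost everywhere for $\theta_{u_k}^n$, and $F(\cdot,t_{k,i})$ oscillates by at most $\operatorname{Lip}(F)/k$ on $K_{k,i}$. Hence
\[
\Bigl|\frac1{c_k}\int_XF(x,u_k)\,\theta_{u_k}^n-\int_{L_k}F(x,\tau_k)\,e^{\lambda_k\tau_k}\,d\mu\Bigr|\le\frac{\operatorname{Lip}(F)}{k},
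\]
and dominated convergence gives
\[
\frac1{c_k}\int_XF(x,u_k)\,\theta_{u_k}^n\longrightarrow\int_XF(x,u)\,e^{\lambda u}\,d\mu .
\]
For $F=1$ the limit is positive and finite, while $\kappa\le\int_X\theta_{u_k}^n\le M$. So $c_k\to c\in(0,+\infty)$ along a further subsequence. Then \eqref{eq:graph} holds with $\nu=c\,e^{\lambda u}\mu$, and Theorem \ref{thm:conv} gives $u\in\E$ and $\theta_u^n=c\,e^{\lambda u}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence in (i) is the case $\lambda=0$ of Theorem \ref{thm:exist}. For (ii), take $\varphi=u+\lambda^{-1}\log c$. The uniqueness statements are Corollary \ref{cor:unique}.
\end{proof}

\end{document}
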